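\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fun}{\mathbb{F}_1}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Freeness and solvability for Hall algebras over $\fun$]
{On freeness and solvability for Hall algebras \\ of semigroup representations over $\fun$}
\author{Claude}
\date{Autonomous unpublished manuscript}

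\begin{abstract}
By a theorem of Szczesny, the rational Hall algebra of finite modules over a finitely
generated semigroup $A$ is the enveloping algebra of a Lie algebra $\n_A$. We prove
structure theorems for these algebras. If a class of modules has enough non-split
extensions, then its Hall algebra is a free associative ring already over $\ZZ$, and over
$\QQ$ it is isomorphic, as an ungraded Hopf algebra, to the dual of the Connes--Kreimer
algebra. For the nilpotent modules over any $A$, our condition is also necessary for
freeness over $\ZZ$. In particular, the Connes--Kreimer coalgebra is cofree in every
characteristic. For arbitrary $A$ we show that $\n_A$ is either locally solvable or
contains a free Lie algebra of infinite rank, and we compute its derived length. The
criteria are worked out for free semigroups, commutative semigroups, and finite monoids.
\end{abstract}

\maketitle

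\section{Introduction}

The purpose of this paper is to describe the structure of the Hall algebras attached to a
semigroup by Szczesny in \cite{Sz1}. Let $A$ be a finitely generated semigroup with $0$. An
\emph{$A$--module} is a finite pointed set on which $A$ acts. The finitely supported
$\QQ$--valued functions on isomorphism classes of $A$--modules form a Hopf algebra $\HH_A$,
with
\begin{equation}\label{hall}
(f\star g)(R)=\sum_{N\subset R} f(R/N)\,g(N), \qquad \Delta(f)(M,N)=f(M\oplus N).
\end{equation}
The main theorem of \cite{Sz1} says that $\HH_A\simeq \UU(\n_A)$, where the Lie algebra
$\n_A$ has a basis indexed by the indecomposable modules. It is also shown there that the
nilpotent modules over the free monoid on one generator yield the graded dual $\HH_{CK}^*$
of the Connes--Kreimer Hopf algebra of rooted trees \cite{CK}.

The isomorphism $\HH_A\simeq\UU(\n_A)$ comes from the Milnor--Moore theorem. It therefore
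requires characteristic zero, and it leaves open what kind of Lie algebra $\n_A$ is. Later
work treats quotients and variants of $\HH_A$, describing their Lie algebras by
combinatorial bases and identifying them in examples (see \cite{Sz2,JS,JSz}). The result
closest to ours concerns the one example of rooted trees: Foissy \cite{F} proved that
$\HH_{CK}^*$ is a free algebra in characteristic zero. Chapoton \cite{Ch} and
Bergeron--Livernet \cite{BL} proved versions for decorated and labelled trees. More
recently, Toury \cite{T} has given presentations for the Hall algebra of a single fixed
graph or tree, and it is shown in \cite{SW} that freeness passes from a connected graded
Hopf algebra to its one-sided coideal subalgebras.

We give a freeness criterion which applies to every $A$ and every ring of coefficients.
Call a class $\D$ of $A$--modules a \emph{Hall class} if it has a non-zero member and is
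closed under isomorphisms, extensions and direct summands. For a commutative ring $k$, the
formulas (\ref{hall}) define a Hopf algebra $\HH_\D(k)$ of $k$--valued functions supported
on $\D$, and $\HH_\D(\QQ)\simeq\UU(\n_\D)$. Call $\D$ \emph{extensible} if, whenever
$M\in\D$ is non-zero and $S$ is a simple submodule of a member of $\D$, there is a
non-split extension $0\to S\to E\to M\to 0$.

\begin{theorem}
Let $\D$ be an extensible Hall class. Then $\HH_\D(\ZZ)$ is a free associative ring on
countably infinitely many homogeneous generators. The Lie algebra $\n_\D$ is free, and
$\HH_\D(\QQ)\simeq\HH_{CK}^*$ as ungraded Hopf algebras.
\end{theorem}

Thus $\HH_\D(k)$ is free for every $k$, including the fields over which the Milnor--Moore
theorem fails. To our knowledge this is new even for rooted trees. It is not a formal
consequence of the labelled statement in \cite{BL}, because taking invariants of symmetric
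groups is not exact over $\ZZ$.

For a set $\Sigma$ of isomorphism classes of simple modules, let $\C_\Sigma$ be the class of
modules with all composition factors in $\Sigma$, and write $\HH_\Sigma$, $\n_\Sigma$ for
its Hall algebra and Lie algebra. The nilpotent $A$--modules form the class $\C_S$, where
$S$ is the one-dimensional module killed by $A$. In this setting the criterion is sharp.

\begin{theorem}
For any simple $A$--module $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] every non-zero $M\in\C_S$ has a non-split extension by $S$;
\item[(b)] $\HH_S(\ZZ)$ is a free associative ring.
\end{enumerate}
If $S$ has a non-split extension by itself, they are also equivalent to each of:
\begin{enumerate}
\item[(c)] $\HH_S(\QQ)\simeq\HH_{CK}^*$ as ungraded Hopf algebras;
\item[(d)] $\HH_S(\QQ)$ has finite global dimension.
\end{enumerate}
\end{theorem}

With several simple modules, we do not know a necessary and sufficient condition for
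freeness. There is however a dichotomy, in the spirit of the Tits alternative, which holds
for every $\Sigma$ and hence for $\n_A$ itself. A module is \emph{uniserial} if its
submodules form a chain. If all cyclic modules in $\C_\Sigma$ are uniserial, let $h(\Sigma)$
be the supremum of their lengths. Otherwise put $h(\Sigma)=\infty$.

\begin{theorem}
Let $\Sigma$ be a non-empty set of classes of simple $A$--modules.
\begin{enumerate}
\item $\n_\Sigma$ is solvable if and only if $h(\Sigma)<\infty$, and its derived length is
then exactly $h(\Sigma)$.
\item If $h(\Sigma')<\infty$ for every finite $\Sigma'\subset\Sigma$, then $\n_\Sigma$ is
locally solvable. Otherwise $\HH_\Sigma(\QQ)$ has a Hopf subalgebra isomorphic to
$\HH_{CK}^*$, and $\n_\Sigma$ contains a free Lie algebra of infinite rank.
\end{enumerate}
\end{theorem}

The proof of Theorem 1 uses modules with a marked element. Functions on these form a free
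bimodule over the Hall algebra, by a leading term argument of the general kind used in
\cite{BL}. Forgetting the mark gives a derivation into this bimodule, and we pass to its
logarithmic derivative, a form of the generalized Dynkin operator of \cite{MP}. A second
mark produces a Maurer--Cartan equation, which shows that the logarithmic derivative is
injective on the augmentation ideal in every characteristic. The augmentation ideal then
embeds in a free module, and freeness follows.

Section \ref{modules} fixes conventions and records some facts on extensions. Theorems 1
and 2 are proved in Section \ref{free}, and Theorem 3 in Section \ref{alt}. Section
\ref{examples} applies them to free semigroups (\ref{exfree}), commutative semigroups
(\ref{excomm}) and finite monoids (\ref{exfin}).

\setcounter{theorem}{0}

\section{Semigroups, modules, and their extensions}\label{modules}

We follow \cite{Sz1}. Throughout, $A$ is a finitely generated semigroup with $0$, and a
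module is a finite pointed set $(M,*)$ with an action satisfying $(ab)m=a(bm)$ and $0m=*$.
Put $\dim M=|M|-1$. There are finitely many isomorphism classes in each dimension. The sum
$M\oplus N$ is the wedge of pointed sets. The quotient $R/N$ is obtained by collapsing $N$
to $*$, and we identify its non-zero elements with those of $R\setminus N$. If $K$ is a
submodule of both $X$ and $Y$, we write $X\cup_K Y$ for the module obtained by gluing $X$
and $Y$ along $K$.

\subsection{Extensions}

\begin{definition}
An \emph{extension of $M$ by $N$} is a module $R$ containing $N$ as a submodule, with
$R/N\simeq M$. It is \emph{split} if $(R\setminus N)\cup\{*\}$ is a submodule of $R$.
\end{definition}

Let $\Omega_M$ be the graph on $M\setminus\{*\}$ in which $m$ is joined to $am$ whenever
$am\neq *$. Its connected components are the indecomposable summands of $M$
\cite[Proposition 1]{Sz1}. We call them the \emph{components} of $M$ and denote their number
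by $\kappa(M)$.

\begin{lemma}\label{kappa}
If $R$ is an extension of $M$ by $N$, then $\kappa(R)\le\kappa(M)+\kappa(N)$, with equality
if and only if the extension is split.
\end{lemma}

\begin{proof}
$\Omega_R$ arises from $\Omega_M\sqcup\Omega_N$ by adding edges between the two parts. The
extension is split exactly when no edge is added.
\end{proof}

\begin{lemma}\label{push}
If $M$ has a non-split extension by a submodule of $K$, then it has one by $K$. If $M$ has a
non-split extension by $K$, then it has one by some composition factor of $K$.
\end{lemma}

\begin{proof}
If $E$ is a non-split extension of $M$ by $K'\subset K$, take $E\cup_{K'}K$. For the second
claim, let $E$ be a non-split extension by $K$, and let $0=K_0\subset\dots\subset K_r=K$ be a
composition series. Choose $i$ minimal such that $E_i=(E\setminus K)\cup K_i$ is a
submodule. Then $i\geq1$, and $E_i/K_{i-1}$ is a non-split extension of $M$ by $K_i/K_{i-1}$.
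\end{proof}

\subsection{The poset of a module}

Let $\langle m\rangle=\{m\}\cup Am$ be the cyclic submodule generated by $m$, and let
$\Lambda(M)$ be the set of all $\langle m\rangle$ with $m\ne*$, ordered by inclusion. Every
submodule is a union of cyclic ones. Hence $N\mapsto\Lambda(N)$ is a bijection from
submodules of $M$ to order ideals (downward closed subsets) of $\Lambda(M)$, and
\begin{equation}\label{lambda}
\Lambda(M/N)\simeq\Lambda(M)\setminus\Lambda(N),\qquad
\Lambda(M\oplus N)=\Lambda(M)\sqcup\Lambda(N).
\end{equation}
The elements of $\Lambda(M)$ index the composition factors of $M$, so $|\Lambda(M)|$ is the
length of $M$. The module is indecomposable when $\Lambda(M)$ is connected, and uniserial
when $\Lambda(M)$ is a chain.

\begin{remark}
When $A$ is a monoid, \cite{Sz1} requires $1$ to act as the identity. This holds for $M$ if
and only if it holds for all composition factors of $M$. The unital modules therefore form
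a class $\C_\Sigma$, and are covered by our results.
\end{remark}

\section{The Hall algebra of an extensible class}\label{free}

Let $\HH_A(k)$ be the free $k$--module of finitely supported functions on isomorphism
classes of modules, with its basis of delta functions $\delta_M$, graded by dimension. The
bialgebra axioms for (\ref{hall}) are identities between integer structure constants, so by
\cite[Section 3]{Sz1} they hold over any commutative ring $k$. Thus $\HH_A(k)$ is a
connected graded co-commutative Hopf algebra. We write $\varepsilon$ for its counit,
$\sigma$ for its antipode, and $\Delta f=\sum f_{(1)}\otimes f_{(2)}$. The functions
supported on a Hall class $\D$ form a Hopf subalgebra $\HH_\D(k)$. Over $\QQ$, its Lie
algebra $\n_\D$ of primitive elements is spanned by the $\delta_M$ with $M\in\D$
indecomposable.

In \ref{marks}--\ref{log}, $k$ is a field, $\D$ is an extensible Hall class,
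$H=\HH_\D(k)$, and $H_+$ is the augmentation ideal of $H$.

\subsection{Marked modules}\label{marks}

\begin{definition}
For a finite set $J$, a \emph{$J$--marked module} is a module $R$ with a map
$v:J\to R\setminus\{*\}$, $j\mapsto v_j$, not necessarily injective. Let $P_J$ be the space
of finitely supported $k$--valued functions on isomorphism classes of $J$--marked modules,
graded by $\dim R$.
\end{definition}

In particular $P_\emptyset=\HH_A(k)$. We only need $J\subset\{1,2\}$, and write
$P_1,P_2,P_{12}$. For disjoint $I,J$, define $\star:P_I\otimes P_J\to P_{I\sqcup J}$ by
\[
(\varphi\star\psi)(R,v)=\sum_N\varphi(R/N,v|_I)\,\psi(N,v|_J),
\]
where $N$ runs over the submodules containing $v(J)$ and disjoint from $v(I)$. This product
is associative, since both bracketings of a triple product give the same sum over flags
$N\subset L\subset R$.

For $i\notin J$ define $D_i:P_J\to P_{J\cup\{i\}}$ by $(D_i\varphi)(R,v)=\varphi(R,v|_J)$.
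The element $v_i$ lies either outside or inside a given submodule, so
\begin{equation}\label{leibniz}
D_i(\varphi\star\psi)=D_i\varphi\star\psi+\varphi\star D_i\psi .
\end{equation}
Clearly $D_1D_2=D_2D_1$. Moreover $D_i1=0$, and $D_i$ is injective on $H_+$.

Let $R$ be a module with one mark $v$. Its \emph{core} is the marked submodule
$K(R)=\langle v\rangle$. Its \emph{branches} are the preimages in $R$ of the components of
$R/K(R)$, each marked by $v$. Their number is $b(R)=\kappa(R/K(R))$. The module $R$ is glued
from its branches along $K(R)$. Since $v$ generates the core, the core has no non-trivial
marked automorphism, and so isomorphisms of branches always glue. An isomorphism class of
marked modules is therefore the same thing as a class of cores together with a finite
multiset of classes of branches having that core.

\subsection{A free bimodule}

Let $\T$ be the class of modules each of whose simple submodules embeds in a member of $\D$.
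It contains $\D$ and is closed under submodules. It is also closed under extensions, because
a simple submodule of $R$ either lies in $N$ or embeds in $R/N$. Hence the functions
supported on $\T$ form an $H$--sub-bimodule $P\subset P_1$, and $D_1H\subset P$.

\begin{lemma}\label{bimodule}
$P$ is a free $H$--bimodule on homogeneous generators of positive degree.
\end{lemma}

\begin{proof}
For each class of cores $K\in\T$ and each class of indecomposables $M\in\D$, fix a non-split
extension $E(M,K)$ of $M$ by $K$. It exists by Lemma \ref{push}, since $K$ has a simple
submodule and $\D$ is extensible. Say that a branch with core $K$ has \emph{type $0$} if it
is isomorphic, as a marked module, to $K\oplus M$ for an indecomposable $M\in\D$, and
\emph{type $1$} if it is isomorphic to some $E(M,K)$. No branch has both types. Call a marked
module in $\T$ \emph{reduced} if it has no branch of either type.

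Let $M,N\in\D$, and let $W$ be reduced with core $K$. Define $R(M,W,N)$ by adding to $W$ a
branch $E(M',K)$ for every component $M'$ of $M$, and a branch $K\oplus N'$ for every
component $N'$ of $N$. This gives a bijection from triples of isomorphism classes $(M,W,N)$
to classes of marked modules in $\T$, and it preserves total dimension. Assign to a marked
module $R\in\T$ the weight
\[
w(R)=\big(-\dim K(R),\; b(R),\; b_1(R)\big),
\]
where $b_1(R)$ counts branches of type $1$, and order weights lexicographically. Writing
$R_0=R(M,W,N)$, we claim that
\begin{equation}\label{triangular}
\delta_M\star\delta_W\star\delta_N=\delta_{R_0}+
\big(\text{a combination of $\delta_R$ with } w(R)<w(R_0)\big).
\end{equation}

The value of the left side at $(R,v)$ counts flags $L_0\subset L_1\subset R$ with
$v\in L_1\setminus L_0$ and
\[
L_0\simeq N,\qquad (L_1/L_0,v)\simeq W,\qquad R/L_1\simeq M .
\]
Suppose such a flag exists and $w(R)\ge w(R_0)$. We compare the three entries in turn.

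First, $K\simeq K(R)/(K(R)\cap L_0)$. As $\dim K(R)\le\dim K$, the core of $R$ meets $L_0$
only in $*$, and we may identify it with $K$.

Next, the flag induces a filtration of $R/K$ with bottom layer $N$, middle layer $W/K$ and
top layer $M$. By Lemma \ref{kappa},
\[
b(R)\le\kappa(N)+b(W)+\kappa(M)=b(R_0).
\]
So equality holds, and each layer is a union of components of $R/K$.

Finally, the branches belonging to the bottom layer have type $0$, because $L_0$ is a
submodule meeting $K$ only in $*$. Those in the middle layer map isomorphically to the
branches of $W$, so they have neither type. All branches of type $1$ therefore belong to the
top layer, and $b_1(R)\le\kappa(M)=b_1(R_0)$. Again equality holds. The top layer thus
consists exactly of the branches of type $1$, and the bottom layer exactly of those of type
$0$. This determines the flag and shows that $R\simeq R_0$. The same description gives a flag
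in $R_0$, which proves (\ref{triangular}).

Each graded piece of $P$ is finite-dimensional, so by (\ref{triangular}) the elements
$\delta_M\star\delta_W\star\delta_N$ form a basis of $P$. The $\delta_W$ are therefore free
bimodule generators.
\end{proof}

\subsection{The logarithmic derivative}\label{log}

For $i=1,2$, let $P_i^{\circ}\subset P_i$ be the span of the $\delta_X$ such that the module
underlying $X$ is indecomposable and lies in $\D$.

\begin{lemma}\label{bracket}
The commutator map
\[
\beta:P_1^\circ\otimes P_2^\circ\to P_{12},\qquad
\varphi\otimes\psi\mapsto\varphi\star\psi-\psi\star\varphi,
\]
is injective.
\end{lemma}

\begin{proof}
Let $\xi=\sum a(X,Y)\,\delta_X\otimes\delta_Y$ be non-zero. Among the pairs with
$a(X,Y)\neq0$, choose one with $\dim K(X)$ minimal and, subject to this, with $b(X)$ maximal.
Put $K=K(X)$. By extensibility and Lemma \ref{push}, there is a non-split extension $E$ of
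$Y$ by $K$. Let $R=X\cup_KE$, with marks $v_1\in X$ and $v_2\in E\setminus K$ coming from $X$
and $Y$. Then $R/K=(X/K)\oplus Y$.

A non-zero term in $\beta(\xi)(R)$ comes from a submodule $N\subset R$ and a pair with
$a(X',Y')\ne0$, where either $(X',Y')=(N,R/N)$ or $(X',Y')=(R/N,N)$. In the first case
$K\subset N$. In the second case $K(X')=K/(K\cap N)$, and minimality forces $K\cap N=\{*\}$.
In both cases $K(X')=K$, and $R/K$ is an extension of one of $X'/K$, $Y'$ by the other. By
Lemma \ref{kappa} and maximality,
\[
b(X)+1=\kappa(R/K)\le b(X')+1\le b(X)+1 .
\]
So this extension is split, and $Y'$ is the component of $R/K$ containing $v_2$. Its set of
non-zero elements is therefore $E\setminus K$. Since $E$ is not split,
$(E\setminus K)\cup\{*\}$ is not a submodule of $R$. This excludes the second case and gives
$N=X$. Hence $\beta(\xi)(R)=-a(X,Y)\neq0$.
\end{proof}

Define degree-preserving linear maps $c_i:H\to P_i$ by
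\[
c_i(f)=\sum D_if_{(1)}\star\sigma(f_{(2)}).
\]
The maps $c_1$ and $c_2$ differ only in the name of the mark.

\begin{lemma}\label{hopfmod}
We have $c_i(H)\subset P_i^\circ$. If $f\in H$ and $D_1f\in P\star H_+$, then $c_1(f)=0$.
\end{lemma}

\begin{proof}
Define a coaction $\rho:P_1\to P_1\otimes\HH_A(k)$, written
$\rho(\varphi)=\sum\varphi_{(0)}\otimes\varphi_{(1)}$, by
\[
\rho(\varphi)\big((R,v),N\big)=\varphi(R\oplus N,v).
\]
Submodules of $R\oplus N$ are pairs of submodules of $R$ and of $N$, so
$\rho(\varphi\star g)=\rho(\varphi)\star\Delta(g)$. Thus $P_1$ is a right Hopf module. As in
the fundamental theorem on Hopf modules \cite[\S4.1]{Sw}, the operator
$\Pi(\varphi)=\sum\varphi_{(0)}\star\sigma(\varphi_{(1)})$ satisfies
\[
\rho(\Pi\varphi)=\Pi\varphi\otimes1,\qquad \Pi(\varphi\star g)=\varepsilon(g)\,\Pi\varphi .
\]
The first identity says that $\Pi\varphi$ is supported on indecomposable modules. Now
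$\rho(D_1f)=\sum D_1f_{(1)}\otimes f_{(2)}$, so $c_1=\Pi D_1$. Both claims follow, since
$c_1(f)$ is supported on $\D$ by closure under extensions.
\end{proof}

\begin{lemma}\label{injective}
$c_1$ is injective on $H_+$.
\end{lemma}

\begin{proof}
For linear maps $\alpha:H\to P_I$ and $\gamma:H\to P_J$ with $I\cap J=\emptyset$, write
$(\alpha\cdot\gamma)(f)=\sum\alpha(f_{(1)})\star\gamma(f_{(2)})$. Let
$\iota:H\to P_\emptyset$ be the inclusion. It has inverse $\sigma$ for this product, and
$D_i\iota=c_i\cdot\iota$. By (\ref{leibniz}),
\[
D_2D_1\iota=(D_2c_1+c_1\cdot c_2)\cdot\iota,\qquad
D_1D_2\iota=(D_1c_2+c_2\cdot c_1)\cdot\iota .
\]
The left sides agree. Cancelling $\iota$ and using co-commutativity, we obtain the
Maurer--Cartan equation
\begin{equation}\label{MC}
D_1c_2(f)-D_2c_1(f)=\beta\big((c_1\otimes c_2)\Delta f\big).
\end{equation}

Suppose $f\neq0$ is a homogeneous element of least positive degree with $c_1(f)=0$. Put
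$\overline\Delta f=\Delta f-f\otimes1-1\otimes f$. Since $c_i(1)=0$, equation (\ref{MC}) and
Lemma \ref{bracket} give $(c_1\otimes c_2)\overline\Delta f=0$. The $c_i$ are injective in
positive degrees below that of $f$, so $\overline\Delta f=0$. Then $f$ is primitive, and
$c_1(f)=D_1f\ne0$. This is a contradiction.
\end{proof}

\subsection{Freeness}

We recall two standard facts about a connected graded algebra $B$ over a field $k$. The
minimal free resolution of the right module $k$ has $i$-th term $\Tor_i^B(k,k)\otimes B$.
The space $\Tor_2^B(k,k)$ is a minimal space of relations, so if it vanishes then $B$ is free
on homogeneous generators.

\begin{lemma}\label{tor}
Suppose $B_+$ embeds, as a graded left module, in a graded free module $F$ concentrated in
positive degrees. Then $B$ is a free algebra on homogeneous generators.
\end{lemma}

\begin{proof}
The inclusions $B_+\subset B$ and $B_+\subset F$ give graded isomorphisms
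\[
\Tor_2^B(k,k)\simeq\Tor_1^B(k,B_+)\simeq\Tor_2^B(k,F/B_+).
\]
The last space is a subquotient of $\Tor_2^B(k,k)\otimes(F/B_+)$. If $\Tor_2^B(k,k)$ were
non-zero with least degree $n$, this tensor product would be concentrated in degrees greater
than $n$, which is impossible.
\end{proof}

We can now prove the first result of the introduction.

\begin{theorem}
Let $\D$ be an extensible Hall class. Then $\HH_\D(\ZZ)$ is a free associative ring on
countably infinitely many homogeneous generators. The Lie algebra $\n_\D$ is free, and
$\HH_\D(\QQ)\simeq\HH_{CK}^*$ as ungraded Hopf algebras.
\end{theorem}

\begin{proof}
First let $k$ be a field and $H=\HH_\D(k)$. By Lemma \ref{bimodule}, $F=P/(P\star H_+)$ is a
free left $H$--module concentrated in positive degrees. By (\ref{leibniz}), $D_1$ induces a
left $H$--linear map $H_+\to F$. It is injective by Lemmas \ref{hopfmod} and \ref{injective}.
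So $H$ is free by Lemma \ref{tor}. If $\D$ has $a_n$ isomorphism classes of dimension $n$, the
number $g_n$ of generators of degree $n$ is given by
\begin{equation}\label{count}
\sum_{n\ge1}g_nx^n=1-\Big(\sum_{n\ge0}a_nx^n\Big)^{-1}.
\end{equation}
In particular it does not depend on $k$.

Now let $I$ be the augmentation ideal of $\HH_\D(\ZZ)$. The abelian group $(I/I^2)_n$ is
finitely generated, and its tensor product with any field has dimension $g_n$. It is
therefore free of rank $g_n$. Lifting bases gives a surjection from a free graded ring onto
$\HH_\D(\ZZ)$. By (\ref{count}) the two sides have the same finite rank in each degree, so this
is an isomorphism.

To see that there are infinitely many generators, consider the graded dual of
$\HH_\D(\FF_2)$. It is a polynomial ring on the indecomposables of $\D$, and its primitive
elements of degree $n$ form a space of dimension $g_n$. The square of a non-zero primitive
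element is non-zero and primitive. Hence $g_n>0$ implies $g_{2n}>0$.

Over $\QQ$, let $V$ be a graded complement of $[\n_\D,\n_\D]$ in $\n_\D$. Since
$H=\UU(\n_\D)$, the space $V$ maps isomorphically to $H_+/H_+^2$, and so $H$ is the tensor
algebra on $V$. As $V$ is primitive, $\n_\D$ is the free Lie algebra on $V$. The dimension of
$V$ is countably infinite, so the ungraded Hopf algebra $H$ does not depend on $A$ or $\D$.

It remains to exhibit $\HH_{CK}^*$ as one of these algebras. By \cite[Theorem 2]{Sz1}, it is
the Hall algebra of nilpotent modules over $\{0,t,t^2,\dots\}$, which are rooted forests. This
class is extensible, because a root can always be attached to a new vertex.
\end{proof}

\subsection{Modules with a single simple factor}

Fix a simple module $S$. Call a non-zero $M\in\C_S$ \emph{rigid} if all its extensions by $S$
split. By Lemma \ref{push}, all its extensions by members of $\C_S$ then split. Components of
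a rigid module are rigid, and $\C_S$ is extensible exactly when it has no rigid member.

\begin{lemma}\label{abelian}
If $\C_S$ has a rigid member and $S$ is not rigid, then $\n_S$ has an infinite-dimensional
abelian subalgebra.
\end{lemma}

\begin{proof}
Let $M$ be rigid and indecomposable. It is not simple, so it has a non-zero proper submodule
$N$. Let $M_r$ be obtained by gluing $r\geq 1$ copies of $M$ along $N$. These modules are
indecomposable and have distinct dimensions. In an extension of $M_r$ by $S$, the preimage of
each copy of $M$ is split, so no element outside $S$ is sent into $S\setminus\{*\}$. Thus
$M_r$ is rigid. For $r\ne s$ it follows that
$\delta_{M_r}\star\delta_{M_s}=\delta_{M_r\oplus M_s}=\delta_{M_s}\star\delta_{M_r}$.
\end{proof}

\begin{theorem}
For any simple $A$--module $S$, the following are equivalent:
\begin{enumerate}
\item[(a)] every non-zero $M\in\C_S$ has a non-split extension by $S$;
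\item[(b)] $\HH_S(\ZZ)$ is a free associative ring.
\end{enumerate}
If $S$ has a non-split extension by itself, they are also equivalent to each of:
\begin{enumerate}
\item[(c)] $\HH_S(\QQ)\simeq\HH_{CK}^*$ as ungraded Hopf algebras;
\item[(d)] $\HH_S(\QQ)$ has finite global dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem 1, (a) implies (b) and (c). If (a) fails, a rigid indecomposable $M$ satisfies
$\delta_M\star\delta_M=2\delta_{M\oplus M}$. Then $\HH_S(\FF_2)$ has zero divisors, so (b)
fails.

Free algebras have global dimension at most one, so (c) implies (d). Finally, suppose that
(a) fails and $S$ is not rigid. Let $\mathfrak a$ be the subalgebra of Lemma \ref{abelian}. By
the Poincar\'e--Birkhoff--Witt theorem, $\UU(\n_S)$ is a free $\UU(\mathfrak a)$--module. A
projective resolution of $\QQ$ of finite length over $\UU(\n_S)$ would thus be one over
$\UU(\mathfrak a)$. But $\Tor_i^{\UU(\mathfrak a)}(\QQ,\QQ)=\bigwedge^i\mathfrak a$ is non-zero
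for all $i$. So (d) fails.
\end{proof}

\begin{remark}
If $S$ is rigid, every module in $\C_S$ is a sum of copies of $S$, and $\HH_S(\ZZ)$ is the
divided power ring on one generator.
\end{remark}

\section{The Lie algebra $\n_\Sigma$ and rooted trees}\label{alt}

In this section the coefficients are $\QQ$. We view a rooted forest as a poset in which the
elements below any given one form a chain, the roots being minimal. The \emph{height} of a
poset is the number of elements in a longest chain.

\subsection{Comparison with posets}

Let $\HH_{Pos}$ be the space of finitely supported functions on isomorphism classes of finite
posets. Formulas (\ref{hall}), with order ideals, their complements and disjoint unions, make
it a Hopf algebra, dual to one of Schmitt's \cite{Sch}. The same formulas on forests define
$\HH_{CK}^*=\UU(\n_{CK})$.

If $\Sigma$ is finite, then $\C_\Sigma$ has finitely many classes of each length. So by
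(\ref{lambda}) there is a Hopf algebra homomorphism
\[
\Lambda^*:\HH_{Pos}\to\HH_\Sigma,\qquad f\mapsto f\circ\Lambda .
\]
Maps of this kind are familiar from the theory of directed restriction species \cite{GKT}. If
all cyclic modules in $\C_\Sigma$ are uniserial, every $\Lambda(M)$ is a forest, and the same
formula defines a homomorphism $\HH_{CK}^*\to\HH_\Sigma$.

\begin{lemma}\label{forests}
If $\C_\Sigma$ contains a uniserial module $U$ of length $j$, then every forest of height at
most $j$ is isomorphic to $\Lambda(M)$ for some $M\in\C_\Sigma$.
\end{lemma}

\begin{proof}
Let $U_i\subset U$ be the submodule of length $i$. Build the forest one vertex at a time,
parents first, so that a vertex with $i-1$ vertices below it corresponds to a cyclic submodule
isomorphic to $U_i$. To add a root, add a summand $U_1$. To add any other vertex, glue on a
copy of $U_i$ along the copy of $U_{i-1}$ corresponding to its parent.
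\end{proof}

\begin{lemma}\label{wild}
If $\Sigma$ is finite and $\C_\Sigma$ contains a cyclic module $M$ which is not uniserial,
then there is an injective Hopf algebra homomorphism $\HH_{CK}^*\to\HH_\Sigma$.
\end{lemma}

\begin{proof}
Choose $x\in\Lambda(M)$ minimal such that the elements below it do not form a chain. Then $x$
covers two distinct elements $y,z$. The set $\{x,y,z\}$ is a difference of two order ideals,
so it is the poset of a subquotient $V$ of $M$. Let $Y,Z\subset V$ be the simple submodules
corresponding to $y,z$.

For a forest $F$, with parent map $p$, define a poset $\widehat F$ with two elements
$b_u,t_u$ for each vertex $u$. The only strict relations are $b_u<t_u$ and, if $u$ is not a
root, $b_{p(u)}<t_u$. The poset $\widehat F$ determines $F$: its minimal elements are the
vertices, the elements covering two others give the edges, and the elements covering just one
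indicate the roots.

Each $\widehat F$ is the poset of a module in $\C_\Sigma$. Indeed, start with
$\bigoplus_uS_u$, where $S_u$ is a copy of $Y$ or $Z$ according as the distance from $u$ to its
root is even or odd. For each non-root $u$, glue on a copy of $V$ along
$S_u\oplus S_{p(u)}\simeq Y\oplus Z$. For each root $u$, glue on a copy of $V/Z$ along
$S_u\simeq Y$.

Call a poset \emph{paired} if it has a filtration by order ideals whose successive
differences are two-element chains. Paired posets are closed under extensions and under
passing to connected components. The functions supported on them thus form a Hopf subalgebra
$H'\subset\HH_{Pos}$. Every $\widehat F$ is paired, as one sees by listing the vertices of $F$
with parents first. Define
\[
r:H'\to\HH_{CK}^*,\qquad r(f)(F)=f(\widehat F).
\]
This is a coalgebra map, since $F\mapsto\widehat F$ preserves disjoint unions.

To see that $r$ is multiplicative, let $I\subset\widehat F$ be a paired order ideal. Put
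$G=\{u: t_u\in I\}$ and $G'=\{u:b_u\in I\}$. Each two-element chain consists of one $b$ and one
$t$, so $|G|=|G'|$. Since $I$ is an order ideal, $G'$ contains $G$ and the parents of its
members. Hence $G=G'$ is an order ideal of $F$, and we have $I=\widehat G$ and
$\widehat F\setminus I=\widehat{F\setminus G}$. Conversely, every order ideal $G$ of $F$ arises
from such an $I$. Therefore $r(f\star g)=r(f)\star r(g)$.

For a tree $T$, the primitive element $\delta_{\widehat T}$ is sent by $r$ to $\delta_T$. Since
$\n_{CK}$ is a free Lie algebra, $r$ has a section $s$ which is a Hopf algebra homomorphism.
If $\Lambda^*s(f)=0$, then $s(f)$ vanishes on every $\widehat F$, and so $f=rs(f)=0$. Thus
$\Lambda^*s$ is injective.
\end{proof}

\subsection{The derived series}

We write $\mathfrak g^{(0)}=\mathfrak g$ and
$\mathfrak g^{(i+1)}=[\mathfrak g^{(i)},\mathfrak g^{(i)}]$.

\begin{lemma}\label{upper}
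If all cyclic modules in $\C_\Sigma$ are uniserial, then $\n_\Sigma^{(i)}$ is supported on
modules $M$ such that $\Lambda(M)$ has height at least $i+1$.
\end{lemma}

\begin{proof}
For indecomposable $M$ and $N$, the bracket $[\delta_M,\delta_N]$ is supported on
indecomposable extensions $R$ of one by the other. The poset $\Lambda(R)$ is a tree, and its
root belongs to the submodule. Its height therefore exceeds that of the poset of the quotient.
The claim follows by induction on $i$.
\end{proof}

Let $\tf_j$ be the quotient of $\n_{CK}$ by the ideal spanned by the trees of height greater
than $j$.

\begin{lemma}\label{lower}
$\tf_j^{(j-1)}\neq0$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $T$ for $|\Aut T|\,\delta_T$. In this basis the bracket takes the usual grafting form
$[T,T']=T\triangleright T'-T'\triangleright T$ (cf.\ \cite{CL}), where $T\triangleright T'$ is
the sum, over all vertices of $T'$, of the trees obtained by attaching the root of $T$ there.

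The case $j=1$ is clear. We show by induction that $\tf_j^{(j-1)}$ is infinite-dimensional for
$j\ge2$. If $C_m$ is the tree of height two with $m\ge1$ leaves, then $[\bullet,C_m]=C_{m+1}$
in $\tf_2$. This settles $j=2$.

Let $x,y\in\tf_j^{(j-1)}$ be non-zero and homogeneous, of different degrees. By Lemma
\ref{upper}, applied to forests, they are combinations of trees of height exactly $j$. Lift
them to homogeneous elements $\tilde x,\tilde y\in\tf_{j+1}^{(j-1)}$. Attaching a forest to a
new root defines a linear isomorphism $B$ from the polynomial ring on the trees of height at
most $j$ to $\tf_{j+1}$. Write
\[
\tilde x=B(p+p'),\qquad \tilde y=B(q+q'),
\]
where $p,q$ involve only trees of height less than $j$, and $p',q'$ lie in the ideal generated
by the trees of height $j$. Then $x=B(p)$ and $y=B(q)$, so $p,q\neq0$.

In $\tf_{j+1}$, attaching a tree of height $j+1$ gives zero, and a tree of height $j$ can only
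be attached at the root. Hence
\[
[\tilde x,\tilde y]=B\big(x(q+q')-y(p+p')\big).
\]
The part of this polynomial that is linear in the trees of height $j$ is $xq-yp$. It is
non-zero, because $x,y$ are independent linear forms in these variables and $p,q$ are non-zero
polynomials in the others. So $\tf_{j+1}^{(j)}$ is non-zero in degree $\deg x+\deg y$, which can
be taken arbitrarily large.
\end{proof}

Together these lemmas give the dichotomy.

\begin{theorem}
Let $\Sigma$ be a non-empty set of classes of simple $A$--modules.
\begin{enumerate}
\item $\n_\Sigma$ is solvable if and only if $h(\Sigma)<\infty$, and its derived length is
then exactly $h(\Sigma)$.
\item If $h(\Sigma')<\infty$ for every finite $\Sigma'\subset\Sigma$, then $\n_\Sigma$ is
locally solvable. Otherwise $\HH_\Sigma(\QQ)$ has a Hopf subalgebra isomorphic to
$\HH_{CK}^*$, and $\n_\Sigma$ contains a free Lie algebra of infinite rank.
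\end{enumerate}
\end{theorem}

\begin{proof}
(1) If some cyclic module in $\C_\Sigma$ is not uniserial, apply Lemma \ref{wild} to the set
of its composition factors. This shows that $\n_\Sigma$ is not solvable. Assume then that all
cyclic modules in $\C_\Sigma$ are uniserial. The height of $\Lambda(M)$ is at most $h(\Sigma)$
for every $M\in\C_\Sigma$, so by Lemma \ref{upper} the derived length is at most $h(\Sigma)$.

Conversely, let $U\in\C_\Sigma$ be uniserial of length $j\geq 1$, and let $\Sigma'$ be the set
of its composition factors. By Lemma \ref{forests}, the kernel of
$\Lambda^*:\n_{CK}\to\n_{\Sigma'}$ is supported on trees of height greater than $j$. So $\tf_j$
is a quotient of a subalgebra of $\n_\Sigma$. By Lemma \ref{lower},
$\n_\Sigma^{(j-1)}\neq 0$.

(2) A finitely generated subalgebra of $\n_\Sigma$ lies in $\n_{\Sigma'}$ for some finite
$\Sigma'$, so the first claim follows from (1). Now let $\Sigma'$ be finite with
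$h(\Sigma')=\infty$. If some cyclic module in $\C_{\Sigma'}$ is not uniserial, use Lemma
\ref{wild}. If all are uniserial, their lengths are unbounded, and
$\Lambda^*:\HH_{CK}^*\to\HH_{\Sigma'}$ is injective by Lemma \ref{forests}.
\end{proof}

\section{Examples}\label{examples}

We write $\HH_{A,nil}$ for the Hall algebra of the nilpotent modules, that is, those with
$A^nM=\{*\}$ for some $n$. They form the class $\C_S$, where $S=\{s,*\}$ and $As=\{*\}$.

\subsection{The free semigroup $\langle x_1,\dots,x_d\rangle$}\label{exfree}

Let $d\ge1$. A module over the free semigroup $A$, or equivalently a unital module over the
free monoid, is a pointed set with $d$ arbitrary pointed self-maps. A \emph{leg} of $M$ is a
pair $(i,m)$ with $m\ne*$ and $x_im=*$. Call $M$ \emph{open} if each of its components has a
leg, and \emph{closed} if it has no legs.

Both kinds of module form Hall classes. For closed modules this is immediate. If $R$ is an
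extension of open modules $M$ by $N$, a component of $R$ either contains a component of $N$,
whose legs remain legs in $R$, or is itself a component of $M$. So $R$ is open.

\begin{proposition}
The rings $\HH_{A,nil}(\ZZ)$ and $\HH_{open}(\ZZ)$ are free. The ring $\HH_{closed}(\ZZ)$ is the
divided power ring on the closed indecomposables, and multiplication
\[
\HH_{closed}(\ZZ)\otimes\HH_{open}(\ZZ)\to\HH_A(\ZZ)
\]
is an isomorphism of coalgebras.
\end{proposition}

\begin{proof}
Redirecting a leg of $M$ to a non-zero element of $N$ gives a non-split extension of $M$ by
$N$. Non-zero nilpotent modules and non-zero open modules have legs, so Theorem 1 applies to
both classes. Every extension of a closed module splits, which gives the divided power ring.
It also gives $\delta_M\star\delta_N=\delta_{M\oplus N}$ for $M$ closed and $N$ open, and every
module is uniquely such a sum.
\end{proof}

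\begin{remark}
For $d=1$ the open modules are the rooted forests. Dually, the Connes--Kreimer coalgebra, with
its basis of forests, is a tensor coalgebra over every commutative ring.
\end{remark}

\begin{remark}
One free generator suffices for the statement on nilpotent modules. Suppose $A$ is obtained
from any finitely generated semigroup by freely adjoining a generator $t$. A non-zero nilpotent
module has an element $m\ne*$ with $tm=*$, and setting $tm=s$ gives a non-split extension. So
$\HH_{A,nil}(\ZZ)$ is free.
\end{remark}

\subsection{Commutative semigroups}\label{excomm}

Here condition (a) of Theorem 2 can be read off from $A$. We first need a lemma, which does not
use commutativity.

\begin{lemma}\label{alive}
Suppose the class of nilpotent $A$--modules is extensible. Let $M$ be nilpotent, let
$z\in M\setminus\{*\}$, and let $r\geq 1$. Then $M$ has a nilpotent extension in which
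$A^rz\neq\{*\}$.
\end{lemma}

\begin{proof}
It is enough to treat $r=1$, since this case can be applied repeatedly, to a non-zero element
of $A^iz$. Call $z$ \emph{dead} if $Az=\{*\}$ in every nilpotent extension of $M$, and suppose
a dead element exists. Fix a finite generating set of $A$, and call a pair $(x,m)$ an
\emph{arrow} if $x$ is a generator and $xm\neq*$. Among the nilpotent modules of a given
dimension with a dead element, choose $M$ with the most arrows.

Let $E=M\cup\{s\}$ be a non-split extension of $M$ by $S$. In $E$, both $s$ and the dead element
$z$ are killed by $A$. Identifying them gives a nilpotent module $M'$ of the same dimension as
$M$, with more arrows. Let $E'$ be any nilpotent extension of $M'$. The map $E\to M'$ sends only
$*$ to $*$, so the fibre product $E\times_{M'}E'$ is a nilpotent extension of $E$, and hence of
$M$. Its element $(z,z)$ is therefore killed by $A$, and so $Az=\{*\}$ in $E'$. Thus $z$ is dead
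in $M'$, contrary to the choice of $M$.
\end{proof}

Put $X=A\setminus A^2$. Every element of $A^n\setminus A^{n+1}$ lies in the set $X^n$ of products
of $n$ elements of $X$. The elements of $\bigcap_nA^n$ kill every nilpotent module.

\begin{proposition}
Let $A$ be commutative, with $X\neq\emptyset$. Then $\HH_{A,nil}(\ZZ)$ is a free ring if and only
if both of the following hold:
\begin{enumerate}
\item[(i)] $X^n\cap A^{n+1}=\emptyset$ for all $n\geq1$;
\item[(ii)] $xX=X^2$ for all $x\in X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the ring is free, so that Lemma \ref{alive} applies by Theorem 2. Let $M$ be nilpotent,
and let $z\neq*$ be an element killed by $A$. Adjoin an element $m_0$ with $Xm_0=\{z\}$ and
$A^2m_0=\{*\}$. Given $r$, take a nilpotent extension $E$ of the result in which
$A^rz\neq\{*\}$. For $x,y\in X$ we have $xz=xym_0=yz$ in $E$. Fixing $x\in X$ and using
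commutativity and nilpotence, we obtain
\begin{equation}\label{ray}
X^iz=\{x^iz\}\ \text{ for all } i\geq 1,\qquad x^rz\ne*,\qquad x^rz\neq x^jz\ \text{ for } j>r .
\end{equation}
An element of $A^{r+1}$ lies in some $X^j$ with $j>r$, or else kills $E$. So (\ref{ray}), for
$M=S$, proves (i).

If (ii) fails, choose $y\in X$ and $b\in X^2\setminus yX$. Adjoin an identity to $A$, and let $A$
act on $A\cup\{1\}$. By (i), $A^2\setminus\{b\}$ is stable under $A$. In the quotient by it, both
$y$ and $b$ are killed by $A$. Identify them to one element $z$, and call the resulting
nilpotent module $M$. In the extension $E$ above we have $yz=yb\cdot1=bz$, that is, $xz=x^2z$.
This contradicts (\ref{ray}) with $r=1$.

Conversely, assume (i) and (ii). Put $\deg a=n$ for $a\in X^n$, and $\deg a=\infty$ on
$\bigcap_nA^n$. By (i) this is well defined and additive. Let $M$ be non-zero and nilpotent. For
$m\neq*$, let $d(m)$ be the largest degree of an $a$ with $am\ne*$, or $0$ if there is none. By
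(ii), $X^n=X^{n-1}x$ for all $n\geq2$ and $x\in X$. It follows by induction that if
$\deg a<d(m)$, then $am\neq*$ and $d(am)=d(m)-\deg a$. If $\deg a=d(m)$, then either $am=*$ or
$d(am)=0$.

Put $e=0$ if $am=*$ for some pair with $\deg a=d(m)$, and put $e=-1$ otherwise. Let
$E=M\cup\{s\}$, with $d(s)=e$ and $As=\{*\}$. Redefine $am$ to be $s$ whenever $am=*$ in $M$ and
$d(m)-\deg a=e$. For every non-zero $m\in E$, we now have $am\neq*$ exactly when
$d(m)-\deg a\ge e$, and then $d(am)=d(m)-\deg a$. Hence $(ab)m=*$ if and only if $a(bm)=*$. These
two elements also have the same image in $M$, so they are equal. Thus $E$ is an extension of $M$
by $S$. It is not split: for $e=0$ this holds by definition, and for $e=-1$ any element of $X$
sends an $m$ with $d(m)=0$ to $s$. Theorem 2 now applies.
\end{proof}

\begin{example}
The semigroup $\langle x,y\mid xy=yx,\ x^2=y^2\rangle$ satisfies (i) and (ii), so its nilpotent
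Hall algebra is free. The maximal ideal of the free commutative monoid on $d\ge2$ generators
violates (ii). Its nilpotent modules are the torsion sheaves on $\mathbb{A}^d$ over $\fun$
supported at the origin, considered in \cite{Sz2}. By Theorem 2, the rational Hall algebra of
all such sheaves has infinite global dimension for $d\ge2$, whereas it is free for $d=1$.
\end{example}

\subsection{Finite monoids}\label{exfin}

Let $A\neq\{0\}$ be a finite monoid with $0$, and let $\HH_A$ and $\n_A$ be formed from the unital
modules, as in \cite{Sz1}. Then $A$ is itself a cyclic module, whose submodules are the left
ideals. Every cyclic module is an image of $A$, and taking preimages embeds its poset of
submodules in the poset of left ideals. In particular there are finitely many simple modules.
Theorem 3 gives the following.

\begin{proposition}
If the left ideals of $A$ form a chain, then $\n_A$ is solvable, and its derived length is the
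number of non-zero left ideals. Otherwise $\HH_A$ has a Hopf subalgebra isomorphic to
$\HH_{CK}^*$.
\end{proposition}

\begin{example}
For $A=G\cup\{0\}$ with $G$ a finite group, the derived length is $1$, which recovers the fact
from \cite{Sz1} that $\n_A$ is abelian. For the quotient of the free monoid on $t$ by $t^n=0$ it
is $n$. For the quotient by $t^n=t^m$, with $m<n$, it is $m+1$. The multiplicative monoid of
$\ZZ/N$ gives derived length $n$ when $N=p^n$ is a prime power. When $N$ has two distinct prime
factors, its Hall Lie algebra contains a free Lie algebra of infinite rank.
\end{example}

\end{document}
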